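\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\sa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\re}{\mathrm{Re}\,}

\title{Localized Strings in BPS Fivebrane Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct ten-dimensional BPS supergravity solutions sourced by Neveu-Schwarz fivebranes wrapped on $\bT^4$ or K3, and by fundamental strings localized at points of the compactification, with an arbitrary chiral wave on every source. The known three-charge fivebrane stars, in which the strings are smeared, are recovered by averaging over the internal space. All the fields follow from the Green's function of one scalar operator. On $\bT^4$, gauge excitations of the fivebranes can be added in closed form.

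We then prove that each of these geometries, smeared or not, has a global time function and hence no closed timelike curves, whatever the profiles and the depth of the throat. Finally, we describe how the dependence on the internal space fades away from the star.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard testing ground for the idea that a black hole is an object made of branes~\cite{Mathur} is the bound state of $n_5$ Neveu-Schwarz fivebranes (NS5) on $\cM\times S^1_y$, where $\cM=\bT^4$ or K3, with $n_1$ fundamental strings (F1) and momentum (P) along $S^1_y$. If the momentum is carried by waves that keep the constituents apart, the state can be described by supergravity coupled to explicit sources. Martinec and Zigdon~\cite{MZ} call such states \emph{fivebrane stars}. A sufficiently compact star lies at the bottom of a long $AdS_2$ throat, and from outside it resembles an extremal BTZ black hole.

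The geometries are known for arbitrary profiles in six dimensions. Niehoff, Vasilakis and Warner~\cite{NVW} solved the linear BPS system of~\cite{BGSW} for threads of independent shapes. The poles of that solution were matched to string and fivebrane actions in~\cite{MZ}, and Fayiz and Martinec~\cite{FM} have since added gauge excitations of the fivebranes. Two problems remain.

The first is that a fundamental string sits at a point of $\cM$, whereas a six-dimensional solution spreads it uniformly over $\cM$. Localized strings can be treated as chiral null models~\cite{HT,CT,HM} when the fivebranes are static. For a single static stack, Surya and Marolf~\cite{SM} found the string harmonic function. They also wrote down the equation for the angular momentum one-form, but did not solve it. In a star this one-form cannot be avoided, and every fivebrane moves. (Momentum waves on localized M2-M5 intersections have been constructed in~\cite{Maze1,Maze2}. There the wave is added to a fixed 1/4-BPS background.)

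The second problem is causality. Conditions for the absence of closed timelike curves near each thread were found in~\cite{NVW}, in the form of lower bounds on adjustable momentum charges. Matching to the brane actions removes that freedom, and the resulting charges saturate the bounds. We know of no earlier proof that the stars are causal everywhere.

In this work we solve both problems. We allow each string an arbitrary profile in all eight of its transverse directions, with no smearing, and each fivebrane an arbitrary profile in its four. We show that the solution is determined by the Green's function of $-\nabla^2+\lambda Z_2$ on $\bR^4$, where $Z_2$ is the fivebrane harmonic function and $\lambda$ is an eigenvalue of the Laplacian on $\cM$. The angular momentum one-form and the momentum function are second derivatives of one prepotential, taken along a quaternionic line in the space of source positions. We then show that the Einstein equations force the time coordinate to have a timelike gradient everywhere.

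Two earlier ideas enter. Quaternionic Hessians of a potential give the moduli space metric of slowly moving five-dimensional black holes~\cite{MS,GP}, and the part of our prepotential that is constant on $\cM$ is a potential of that type. The causality argument uses the Bochner formula with a weight~\cite{BE}.

Section~\ref{sec:review} recalls the smeared solutions and fixes notation. Section~\ref{sec:solns} constructs the localized solutions, adds the gauge excitations, and averages over $\cM$. Section~\ref{sec:causal} proves the causality result. Section~\ref{sec:dec} treats the throat and an explicit example, and section~\ref{sec:disc} discusses the limits of the construction. Appendix~\ref{app:eom} derives the field equations, Appendix~\ref{app:thin} justifies the limit of thin sources, and Appendix~\ref{app:sum} collects the solution.

\section{Review of previous results}\label{sec:review}

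\subsection{Three-charge solutions with smeared strings}

Let $u=(t-y)/\sqrt2$ and $v=(t+y)/\sqrt2$, and let a dot denote $\partial_v$. The space transverse to the fivebranes has coordinates $x^i\in\bR^4$. The internal space has coordinates $z^I$, a Ricci-flat metric, and volume $\mathcal V=(2\pi)^4V_4$. The fivebrane strands lie at $x=F_m(v)$ and the string strands at $x=X_n(v)$. The profiles are smooth, and a circuit of $S^1_y$ permutes the strands of each type. We write
\begin{equation}
\sa_m=x-F_m~,\qquad \sfb_n=x-X_n~,\qquad \Delta_{mn}=F_m-X_n~,\qquad \mu^2=g_s^2(\alpha')^3/V_4~.
\end{equation}
We assume $F_m\neq F_{m'}$ for $m\ne m'$, and $\Delta_{mn}\ne0$, as holds for generic profiles.

The solutions of~\cite{NVW,MZ} have the string frame metric
\begin{equation}
ds^2=-\frac{2}{Z_1}\,dv\Big(du+\omega+\frac12\cF dv\Big)+Z_2\,dx^2+ds^2(\cM)~,
\end{equation}
with
\begin{equation}\label{smearedZ}
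Z_2=c_5+\sum_m\frac{\alpha'}{|\sa_m|^2}~,\qquad Z_1=c_1+\sum_n\frac{\mu^2}{|\sfb_n|^2}~.
\end{equation}
Asymptotically flat space has $c_1=c_5=1$. The decoupled fivebrane throat has $c_5=0$, and the $AdS_3$ limit has $c_1=c_5=0$. We allow any $c_1,c_5\ge0$. The one-form $\omega$ and the function $\cF$ contain a term for each source and a term for each string-fivebrane pair. We recover them in section~\ref{sec:avg}.

\subsection{Quaternionic notation}

We identify vectors and one-forms on $\bR^4$ with quaternions, using $(e_1,e_2,e_3,e_4)=(\mathbf i,\mathbf j,\mathbf k,1)$ and $\langle w,w'\rangle=\re(\bar ww')$. Then
\begin{equation}\label{quat}
\begin{gathered}
\langle\bar e_ie_j,\bar e_ke_l\rangle=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\epsilon_{ijkl}~,\\
e_kwe_k=\bar e_kw\bar e_k=-2\bar w~,\qquad e_k\bar w+w\bar e_k=2w^k~.
\end{gathered}
\end{equation}
The operators $D=e_i\partial_i$ and $\bar D=\bar e_i\partial_i$ act from the left, and $D\bar D=\bar DD=\nabla_x^2$. With $d_x$ the exterior derivative on $\bR^4$, any one-form $A$ obeys
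\begin{equation}\label{fueter}
\langle\bar e_ie_j,\bar DA\rangle=\delta_{ij}\,\nabla_x\!\cdot A+\big[(1+*_4)d_xA\big]_{ij}~.
\end{equation}

\section{BPS geometries with localized F1-P sources}\label{sec:solns}

We now place the $n$th string at $W_n(v)=(X_n(v),Y_n(v))\in\bR^4\times\cM$. Indices $a,b,c$ run over these eight directions. In either type II theory we take
\begin{equation}\label{ansatz}
\begin{gathered}
ds^2=-2e^+e^-+g~,\qquad H=d(e^+\wedge e^-)+h+dv\wedge\Theta~,\qquad e^{2\Phi}=g_s^2\,Z_2/Z_1~,\\
e^+=\frac{dv}{Z_1}~,\qquad e^-=du+\varpi+\frac12\cF dv~,\\
g=Z_2\,dx^2+ds^2(\cM)~,\qquad \varpi=\omega_idx^i+\eta_Idz^I~.
\end{gathered}
\end{equation}
Here $Z_1,\varpi,\cF$ depend on $(v,x,z)$, while $Z_2,h,\Theta$ depend only on $(v,x)$. The source densities are
\begin{equation}
\tilde\rho_m=4\pi^2\alpha'\,\delta^4(x-F_m)~,\qquad \rho_n=4\pi^2\mu^2\mathcal V\,\delta^4(x-X_n)\,\delta_\cM(z,Y_n)~,
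\end{equation}
and we set
\begin{equation}
\rho_5=\sum_m\tilde\rho_m~,\quad j_5=\sum_m\tilde\rho_m\dot F_m~,\quad \rho_1=\sum_n\rho_n~,\quad j_1=\sum_n\rho_n\dot X_n~.
\end{equation}

Products of delta functions with the fields they source are ambiguous, so we first use \emph{thick} sources. We replace $\delta^4$ by a smooth radial bump, and $\delta_\cM$ by a smooth non-negative density carried along by a vector field that extends $\dot Y_n$. Each strand is then a continuum of neighboring branes, and all fields are smooth. We write formulas for thin strands, with the average over this continuum understood. The thin limit is taken in Appendix~\ref{app:thin}.

A string worldsheet is spanned by the null vectors $K=\partial_u$ and
\begin{equation}\label{ell}
\ell_n=\partial_v+\dot W_n^a\partial_a+\ell^u_n\partial_u~,\qquad \ell_n^u=\tfrac12Z_1|\dot W_n|_g^2-\varpi_a\dot W_n^a-\tfrac12\cF~.
\end{equation}
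The projector normal to a fivebrane is $\perp_m=Z_2|dx-\dot F_mdv|^2$. Define $\Box=e^{2\Phi}\nabla_\mu e^{-2\Phi}\nabla^\mu$ and $\cE_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi-\frac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}$. The supergravity, string and fivebrane actions used in~\cite{MZ}, varied in ten dimensions, give
\begin{subequations}\label{eom}
\begin{align}
\cE^{\mu\nu}&=\frac1{2Z_2}\sum_n\rho_n\big(K^\mu\ell_n^\nu+\ell_n^\mu K^\nu\big)+\frac1{2Z_2^2}\sum_m\tilde\rho_m\perp_m^{\mu\nu}~,\label{einstein}\\
Z_2e^{2\Phi}\nabla_\mu\big(e^{-2\Phi}H^{\mu\nu\rho}\big)&=\sum_n\rho_n\big(K^\nu\ell_n^\rho-\ell_n^\nu K^\rho\big)~,\label{maxwell}\\
dH&=\rho_5\,\vol-dv\wedge\iota_{j_5}\vol~,\label{bianchi}\\
2\Box\Phi+\tfrac16H_{\mu\nu\rho}H^{\mu\nu\rho}&=\frac{\rho_1}{Z_1Z_2}-\frac{\rho_5}{Z_2^2}~,\label{dilaton}
\end{align}
\end{subequations}
where $\vol=dx^1\wedge\dots\wedge dx^4$. As in six dimensions, these equations can be solved in layers.

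\subsection{Layer 0}

The fivebrane data are those of the two-charge system. We take $Z_2$ from~\eqref{smearedZ}, and
\begin{equation}\label{layer0}
h_{ijk}=\epsilon_{ijkl}\partial_lZ_2~,\qquad A=\sum_m\frac{\alpha'\dot F_m}{|\sa_m|^2}~,\qquad \Theta=(1+*_4)d_xA~,\qquad \psi\equiv\bar DA~.
\end{equation}
Note that $\re\psi=-\dot Z_2$ and $D\psi=-j_5$. Introduce
\begin{equation}
\cL=\nabla_x^2+Z_2\nabla_z^2~,\qquad \chi=\frac{\bar D\omega-Z_1\psi}{Z_2}~.
\end{equation}
In Appendix~\ref{app:eom} we show that the ansatz solves~\eqref{eom} and the brane equations of motion, and preserves four supercharges, provided that
\begin{subequations}\label{system}
\begin{align}
\cL Z_1&=-\rho_1~,\label{eqZ}\\
\cL\eta&=-\sum_n\rho_n\dot Y_n~,\label{eqeta}\\
D\chi+\nabla_z^2\omega&=-j_1~,\label{eqom}\\
\cL\cF&=-2\langle\chi,\psi\rangle+Z_1\sum_m\tilde\rho_m|\dot F_m|^2+\sum_n\rho_n\big(Z_2|\dot X_n|^2+|\dot Y_n|^2\big)~,\label{eqF}\\
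0&=\partial_v(Z_1Z_2)+\nabla_x\!\cdot\omega+Z_2\nabla_z\!\cdot\eta~.\label{gauge}
\end{align}
\end{subequations}
The last equation is the gauge condition $\Box u=0$.

\subsection{Layer 1}

Let $\Upsilon_p$ and $\theta_p$ be real eigenfunctions and eigen-one-forms of $-\nabla_z^2$, with eigenvalues $\lambda_p$ and $\lambda'_p$, orthonormal with respect to the average over $\cM$. Let $G_\lambda$ be the decaying Green's function
\begin{equation}\label{green}
\big(-\nabla_x^2+\lambda Z_2\big)G_\lambda(x,x')=\delta^4(x-x')~,\qquad 0\le G_\lambda\le G_0=\frac1{4\pi^2|x-x'|^2}~.
\end{equation}
The bounds follow from the maximum principle. Equations~\eqref{eqZ} and~\eqref{eqeta} are solved by
\begin{equation}\label{layer1}
\begin{aligned}
Z_1&=c_1+\sum_nZ^{(n)}~,\qquad Z^{(n)}=4\pi^2\mu^2\sum_pG_{\lambda_p}(x,X_n)\,\Upsilon_p(z)\Upsilon_p(Y_n)~,\\
\eta&=4\pi^2\mu^2\sum_{n,p}G_{\lambda'_p}(x,X_n)\,\theta_p(z)\,\big(\theta_p(Y_n)\cdot\dot Y_n\big)~.
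\end{aligned}
\end{equation}
On the torus, $\eta=\sum_nZ^{(n)}\dot Y_n$. The last term of~\eqref{eqF} is accounted for by the contribution $-P_1$ to $\cF$, where
\begin{equation}\label{P1}
P_1=\sum_nZ^{(n)}|\dot Y_n|^2~.
\end{equation}
In contrast to the smeared case, $Z_1$ now depends on the positions of all the fivebranes. The next layer makes use of this dependence.

\subsection{Layer 2}

At fixed $v$, displace all the sources along a quaternionic line,
\begin{equation}\label{line}
F_m\to F_m+\dot F_m\bar q~,\qquad X_n\to X_n+\dot X_n\bar q~,\qquad q\in\mathbb H~,
\end{equation}
holding the $Y_n$ and all velocities fixed. The real part $q^4$ advances the $\bR^4$ positions just as $v$ does. Put $D_q=e_r\,\partial/\partial q^r$. For a real function $f$ of $x-F_m$, the chain rule gives $D_qf=-(\bar Df)\dot F_m$ and $\nabla_q^2f=|\dot F_m|^2\nabla_x^2f$, and similarly for $X_n$. Let $U=c_1+G_0*\rho_1$, where $*$ is convolution on $\bR^4$ at fixed $z$. Then
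\begin{equation}\label{qder}
D_qZ_2=-\psi~,\quad \nabla_q^2Z_2=-\sum_m\tilde\rho_m|\dot F_m|^2~,\quad DD_qU=j_1~,\quad \nabla_q^2U=-\sum_n\rho_n|\dot X_n|^2~.
\end{equation}

Now define the prepotential
\begin{align}\label{prepot}
\cK={}&\frac{c_1c_5}{8}|x|^2+\frac{c_1\alpha'}2\sum_m\log|\sa_m|+\frac{c_5\mu^2}2\sum_n\log|\sfb_n|-\alpha'\mu^2\sum_{m,n}G_0*\frac1{|\sa_m|^2|\sfb_n|^2}\nonumber\\
&+4\pi^2\mu^2\sum_n\sum_{\lambda_p>0}\frac{G_{\lambda_p}(x,X_n)-G_0(x,X_n)}{\lambda_p}\,\Upsilon_p(z)\Upsilon_p(Y_n)~.
\end{align}
Since $\nabla_x^2\log|x|=2/|x|^2$ and $\nabla_x^2(G_\lambda-G_0)=\lambda Z_2G_\lambda$, for every $q$ it obeys
\begin{equation}\label{Keqs}
\nabla_x^2\cK=Z_1Z_2~,\qquad \nabla_z^2\cK=U-Z_1~.
\end{equation}
We claim that the remaining equations are solved by
\begin{equation}\label{layer2}
\boxed{~\omega=-DD_q\cK\big|_{q=0}~,\qquad \cF=-\nabla_q^2\cK\big|_{q=0}-P_1~.~}
\end{equation}

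The first of~\eqref{Keqs} gives $\bar D\omega=-D_q(Z_1Z_2)=Z_1\psi-Z_2D_qZ_1$, and therefore
\begin{equation}
\chi=-D_qZ_1~.
\end{equation}
The second then gives
\begin{equation}
D\chi+\nabla_z^2\omega=-DD_q\big(Z_1+\nabla_z^2\cK\big)=-DD_qU=-j_1~,
\end{equation}
which is~\eqref{eqom}. Next,
\begin{equation}
\begin{aligned}
\cL\,\nabla_q^2\cK&=\nabla_q^2(Z_1Z_2)+Z_2\nabla_q^2(U-Z_1)\\
&=2\langle D_qZ_1,D_qZ_2\rangle+Z_1\nabla_q^2Z_2+Z_2\nabla_q^2U~,
\end{aligned}
\end{equation}
and inserting~\eqref{qder} yields~\eqref{eqF}.

It remains to check the gauge condition. We have $\nabla_x\!\cdot\omega=\re\bar D\omega=-\partial_{q^4}(Z_1Z_2)$. The derivatives $\partial_v$ and $\partial_{q^4}$ differ only in that $\partial_v$ also moves the $Y_n$. So~\eqref{gauge} reduces to
\begin{equation}
\sum_n\dot Y_n\cdot\nabla_{Y_n}Z_1+\nabla_z\!\cdot\eta=0~.
\end{equation}
On a Ricci-flat space $-\nabla_z^2$ is the Hodge Laplacian on one-forms. Its eigenforms can thus be chosen to be the $d\Upsilon_p/\sqrt{\lambda_p}$, together with divergence-free forms. The condition then holds term by term in~\eqref{layer1}. This completes the NS-NS solution.

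\subsection{Gauge excitations of the fivebranes}\label{sec:RR}

Take $\cM=\bT^4$. In the two-charge solutions, waves in the fivebrane gauge multiplet source R-R fields~\cite{KST,MZ3}. We now show that these fields can be superposed on the localized solution.

We use the democratic formulation in the conventions of~\cite{Tom}. The total R-R field strength $\mathbf F$ is self-dual, obeys $(d-H\wedge)\mathbf F=0$, and adds $\frac14e^{2\Phi}\iota_\mu\mathbf F\cdot\iota_\nu\mathbf F$ to $\cE_{\mu\nu}$. It sources $H$ through a wedge product of $\mathbf F$ with itself. The Killing spinor $\epsilon$ of Appendix~\ref{app:susy} couples to it through $\slashed{\mathbf F}\Gamma_\mu\epsilon$. For arbitrary amplitudes $\xi_{ms}(v)$, $s=1,\dots,4$, set
\begin{equation}\label{RR}
\mathbf F=\frac{dv\wedge\cG}{g_s}~,\qquad \cG=\sum_s\big(d_x\varphi_s-Z_2\,\iota_{\nabla\varphi_s}\vol\big)\wedge\Omega_s~,\qquad \varphi_s=\frac1{Z_2}\sum_m\frac{\alpha'\xi_{ms}}{|\sa_m|^2}~.
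\end{equation}
The $\Omega_s$ are constant forms on $\bT^4$, of even degree in IIA and odd degree in IIB. In an orthonormal frame,
\begin{equation}\label{slashG}
\slashed\cG=Z_2^{-1/2}\sum_s\slashed\partial\varphi_s\,(1-\Gamma^{1234})\,\slashed\Omega_s~.
\end{equation}
Self-duality of $\mathbf F$ is therefore a chirality condition on $\slashed\Omega_s$. It leaves four of the eight such forms, which we normalize to $\Omega_s\cdot\Omega_{s'}=2\delta_{ss'}$.

We verify the equations away from the branes. Every term of $H$ other than $h$ contains $dv$, so the Bianchi identity is $d_x\cG=h\wedge\cG$. This reads $Z_2\nabla_x^2\varphi_s+2\nabla Z_2\cdot\nabla\varphi_s=0$, and it holds because $Z_2$ and $Z_2\varphi_s$ are harmonic. Since $dv$ is null and $dv\wedge dv=0$, the dilaton and $H$ equations are unchanged. The only new Einstein source is $Z_1\sum_s|\nabla\varphi_s|^2$ in $\cE^{uu}$. By~\eqref{Euu2}, it is matched by the shift $\cF\to\cF-P_5$ if $\nabla_x^2P_5=-2Z_2\sum_s|\nabla\varphi_s|^2$. A solution is
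\begin{equation}\label{P5}
P_5=\sum_m\frac{\alpha'|\xi_m|^2}{|\sa_m|^2}-Z_2|\varphi|^2=c_5|\varphi|^2+\sum_m\frac{\alpha'|\xi_m-\varphi|^2}{|\sa_m|^2}\ \ge\ 0~.
\end{equation}
Finally, $\Gamma^+\epsilon=0$ implies $\slashed{\mathbf F}\Gamma_\mu\epsilon\propto e^+_\mu\,\slashed\cG\epsilon$, which vanishes by~\eqref{slashG} because $\Gamma^{1234}\epsilon=\epsilon$.

Neither $\mathbf F$ nor $P_5$ depends on the strings. We take the interpretation of $\xi_m$ as the worldvolume field strength from~\cite{KST,MZ3}, and have not compared~\eqref{RR} term by term with~\cite{FM}.

\subsection{The averaged solution and conserved charges}\label{sec:avg}

The system~\eqref{system} is linear in the string sources, and its coefficients do not depend on $z$. Averaging $Z_1,\omega,\cF$ over $\cM$ therefore gives the smeared solution, which comes from the first line of~\eqref{prepot}. Set $P_1$ and $P_5$ aside for the moment. With $d\sa_m=dx-\dot F_mdv$ and $d\sfb_n=dx-\dot X_ndv$, the result is
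\begin{align}\label{squares}
\big(Z_1Z_2\,dx^2-2\omega\,dv-\cF dv^2\big)_{\rm av}={}&c_1c_5|dx|^2+c_1\alpha'\sum_m\big|\sa_m^{-1}d\sa_m\big|^2+c_5\mu^2\sum_n\big|\sfb_n^{-1}d\sfb_n\big|^2\nonumber\\
&+\alpha'\mu^2\sum_{m,n}\frac{\big|\sa_m^{-1}d\sa_m-\sfb_n^{-1}d\sfb_n\big|^2}{|\Delta_{mn}|^2}~.
\end{align}

The first line is immediate from~\eqref{prepot}. To check the second, take one pair and put $\Lambda=\sfb\bar\sa/(|\sa|^2|\sfb|^2)$. The coefficient of $dx^2$ is $|\sa^{-1}-\sfb^{-1}|^2/|\Delta|^2=|\sa|^{-2}|\sfb|^{-2}$, as required. The other coefficients are
\begin{equation}\label{pair}
\begin{aligned}
|\Delta|^2\,\omega&=\big(|\sa|^{-2}-\Lambda\big)\dot F+\big(|\sfb|^{-2}-\bar\Lambda\big)\dot X~,\\
-|\Delta|^2\,\cF&=|\sa|^{-2}|\dot F|^2+|\sfb|^{-2}|\dot X|^2-2\langle\dot X,\Lambda\dot F\rangle~.
\end{aligned}
\end{equation}
Using~\eqref{quat},
\begin{equation}
\bar D\Lambda=\frac{2\big(|\sa|^2-\bar\sfb\sa-\bar\sa\sfb\big)\bar\sa}{|\sfb|^2|\sa|^4}=\Big(1-\frac{|\Delta|^2}{|\sfb|^2}\Big)\bar D\frac1{|\sa|^2}~,\qquad
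\nabla_x^2\Lambda=-|\Delta|^2\Big(D\frac1{|\sfb|^2}\Big)\Big(\bar D\frac1{|\sa|^2}\Big)~.
\end{equation}
The second relation has no delta function, because $|\sfb|=|\Delta|$ at $\sa=0$. The first relation, and its image under $\sa\leftrightarrow\sfb$, give $\bar D\omega=-D_q(|\sa|^{-2}|\sfb|^{-2})$. The second gives the pair term of~\eqref{eqF}. Decaying solutions of these equations are unique, which proves~\eqref{squares}.

In components, \eqref{pair} is the solution of~\cite{NVW} with the residues of~\cite{MZ}.\footnote{The tensor $\mathcal A_{ij}$ of these papers is given by $\langle e_i,\sfb\bar\sa\,e_j\rangle=\langle\sa,\sfb\rangle\delta_{ij}-\mathcal A_{ij}$. Our $\cF$ contains $+2\mathcal A_{ij}\dot F^i\dot X^j/(|\sa|^2|\sfb|^2|\Delta|^2)$, in agreement with eq.~(2.18) of~\cite{NVW}. The corresponding term $\cF_{2r}$ of~\cite{MZ} is printed with the opposite sign.} On the torus there is in addition a Kaluza-Klein gauge field $\eta_{\rm av}=\mu^2\sum_n\dot Y_n/|\sfb_n|^2$. It is absent from~\cite{MZ}, but is required unless the $\dot Y_n$ cancel among strings that share a transverse profile.

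For $c_1=c_5=1$, and with $P_1$ and $P_5$ restored, the momentum density is read from $-\cF_{\rm av}\sim\mathcal T(v)/|x|^2$:
\begin{equation}\label{T}
\mathcal T=\alpha'\sum_m\big(|\dot F_m|^2+|\xi_m|^2\big)+\mu^2\sum_n\big(|\dot X_n|^2+|\dot Y_n|^2\big)+\alpha'\mu^2\sum_{m,n}\frac{|\dot\Delta_{mn}|^2}{|\Delta_{mn}|^2}~.
\end{equation}
It does not depend on where the strings sit in $\cM$.

\section{Causal structure}\label{sec:causal}

Write the metric as $ds^2=Z_1^{-1}(-2\,du\,dv+\Sigma)$, where
\begin{equation}\label{Sigma}
\Sigma=Z_1\,g-2\varpi\,dv-\cF dv^2~.
\end{equation}
Completing the square shows that $\Sigma$ is non-negative exactly when
\begin{equation}
\cQ\equiv-\cF-\frac{|\varpi|_g^2}{Z_1}\ \ge\ 0~.
\end{equation}
The inverse metric has $G^{uu}=-Z_1\cQ$, $G^{uv}=-Z_1$ and $G^{vv}=0$. Hence $\cQ\geq0$ implies
\begin{equation}\label{time}
G^{tt}=-Z_1\big(1+\tfrac12\cQ\big)\le-Z_1<0~.
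\end{equation}
The coordinate $t$ is single valued, so it is then a global time function. The spacetime is stably causal, and in particular has no closed causal curves.

For smeared strings on the torus, $\Sigma$ is the sum of~\eqref{squares} and the non-negative terms
\begin{equation}
c_1\,dz^2+\mu^2\sum_n\frac{|dz-\dot Y_ndv|^2}{|\sfb_n|^2}+P_5\,dv^2~.
\end{equation}
So the smeared stars are causal for all profiles.

For localized strings we use the Einstein equations. Since $P_5\ge0$ only increases $\cQ$, we may omit the gauge excitations. Begin with thick sources and $c_1,c_5>0$. In Appendix~\ref{app:eom} we define a tensor $S_{bc}$ and a connection $\cD$ compatible with $g$, and show that
\begin{equation}\label{Euu1}
\cE^{uu}=\frac{\cL\,G^{uu}}{2Z_2}-\big|\cD_c\varpi_b+Z_1S_{bc}\big|_g^2-\partial^cZ_1\big(\partial_c\cF-2\varpi^aS_{ac}\big)~.
\end{equation}
Substitute $G^{uu}=-Z_1\cQ$ and $\cF=-\cQ-|\varpi|_g^2/Z_1$, and use $\partial_c|\varpi|_g^2=2\varpi^b\cD_c\varpi_b$. The terms in $\partial Z_1\cdot\partial\cQ$ cancel. With $V=\varpi/Z_1$, the remaining first derivatives form a square:
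\begin{equation}
\cE^{uu}=-\frac{Z_1\cL\cQ+\cQ\,\cL Z_1}{2Z_2}-Z_1^2\,\big|\cD_cV_b+S_{bc}\big|_g^2~.
\end{equation}
On the source side, \eqref{ell} becomes $\ell_n^u=\frac12Z_1|\dot W_n-V|_g^2+\frac12\cQ$, and $\perp_m^{uu}=Z_2|Z_1\dot F_m-\omega/Z_2|^2$. By~\eqref{eqZ}, the terms proportional to $\cQ$ cancel between the two sides of~\eqref{einstein}. What remains is
\begin{equation}\label{super}
\boxed{~-\cL\cQ=2Z_1Z_2\big|\cD_cV_b+S_{bc}\big|_g^2+\sum_n\rho_n\big|\dot W_n-V\big|_g^2+Z_1\sum_m\tilde\rho_m\Big|\dot F_m-\frac{\omega}{Z_1Z_2}\Big|^2~.~}
\end{equation}

The operator $\cL$ is elliptic and has no zeroth-order term. The maximum principle applied to~\eqref{eqZ} gives $Z_1\ge c_1>0$, so the right side of~\eqref{super} is non-negative. Also $\cQ\to0$ as $|x|\to\infty$, as shown in Appendix~\ref{app:thin}. A second application of the maximum principle gives $\cQ\ge0$.

The condition $\Sigma\ge0$ is linear in $(Z_1,\varpi,\cF)$, and so survives limits taken in the sense of distributions. In Appendix~\ref{app:thin} we use this to pass to thin sources, and to $c_1=0$ or $c_5=0$. Thus~\eqref{time} holds everywhere outside the branes, for every solution of section~\ref{sec:solns}. No bound on the velocities and no minimum size of the star is needed.

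\section{The decoupling limit}\label{sec:dec}

In the fivebrane throat, where $c_5=0$, the nonconstant modes on $\cM$ fall off as powers of $|x|$. Suppose that all sources lie within $|x|\le r_*$, and put
\begin{equation}
Q_5=n_5\alpha'~,\qquad \nu=\sqrt{1+\lambda Q_5}~.
\end{equation}
Then $Z_2\ge Q_5/(|x|+r_*)^2$. The function $f=(|x|+r_*)^{-1-\nu}$ obeys $\nabla_x^2f\le(\nu^2-1)f/(|x|+r_*)^2\le\lambda Z_2f$. Comparing $G_\lambda$ with a multiple of $f$ outside $|x|=2r_*$, where $G_\lambda\le1/(4\pi^2r_*^2)$, gives
\begin{equation}
G_\lambda(x,X_n)\le\frac1{4\pi^2r_*^2}\Big(\frac{3r_*}{|x|+r_*}\Big)^{1+\nu}~,\qquad |x|\ge2r_*~.
\end{equation}
Each nonconstant mode of $Z_1$ is thus suppressed relative to the constant mode by at least $(r_*/|x|)^{\nu-1}$, up to a constant factor.

The solution is completely explicit when the fivebranes form one stack, $F_m=F(v)$. The stack stays together under~\eqref{line}, so our construction applies. For one string, let $r=|x-F|$ and $r_0=|X-F|$, and let $\vartheta$ be the angle between these two vectors. The Green's function is the one obtained in~\cite{SM} by separation of variables,
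\begin{equation}\label{stack}
G_\lambda=\frac1{2\pi^2rr_0}\sum_{l\ge0}(l+1)\frac{\sin(l+1)\vartheta}{\sin\vartheta}\,I_{\nu_l}(\kappa r_<)K_{\nu_l}(\kappa r_>)~,\qquad \nu_l^2=(l+1)^2+\lambda Q_5~,
\end{equation}
where $\kappa^2=c_5\lambda$. For $c_5=0$ the Bessel functions are replaced by $(r_</r_>)^{\nu_l}/2\nu_l$. Equation~\eqref{layer2} then gives $\omega$ and $\cF$ for arbitrary string and fivebrane profiles. For $\dot F=0$ this solves the equation for $\omega$ left open in~\cite{SM}.

Now lower the string down the throat by scaling $\Delta(v)\to\varepsilon\Delta(v)$. The interaction term in the momentum~\eqref{T} stays fixed. Along the line~\eqref{line} we have $r_0=\varepsilon|\Delta+\dot\Delta\bar q|$, so derivatives in $q$ do not change the power of $\varepsilon$. At fixed $r>0$ the series~\eqref{stack} converges geometrically, and it and its derivatives are $O(\varepsilon^{\nu-1})$. The $G_0$ term in the second line of~\eqref{prepot} drops out of~\eqref{layer2} for $x\ne X$. Hence every nonconstant mode of $Z_1$, $\omega$, $\eta$ and $\cF$ vanishes as $\varepsilon^{\nu-1}$ or faster. The delocalization found in~\cite{SM} for the string charge therefore extends to the angular momentum.

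\section{Discussion}\label{sec:disc}

Fivebrane stars can be constructed without smearing. Each string is a separate source with eight arbitrary chiral profiles, and on the torus each fivebrane has four transverse and four gauge profiles. The six-dimensional solutions are the constant mode on $\cM$. The momentum carried by the sources is always enough to prevent closed timelike curves, so causality places no further restriction on the profiles that enter an ensemble of stars.

Several limits of the result should be kept in mind. For separated fivebranes we do not have an elementary expression for $G_\lambda$ with $\lambda>0$. The solution is explicit in terms of this function, which solves a linear scalar equation on $\bR^4$. We have worked in two-derivative supergravity, where thin branes remain singular, and have nothing to add to the arguments of~\cite{MZ} that string theory resolves them. The gauge excitations were treated only on $\bT^4$, and their equations were checked only away from the branes.

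Finally, our base space is flat and the $v$ circle is not fibered over it. Stars carrying Kaluza-Klein monopole charge or dipole charge, such as superstrata in their usual duality frame, are therefore not covered. It would be interesting to know whether an identity like~\eqref{super} holds for them.

\appendix

\section{The field equations}\label{app:eom}

Throughout this appendix the sources are thick. Transverse indices are raised with $g$.

\subsection{Einstein equations}

The nonzero components of the inverse metric are
\begin{equation}
G^{uv}=-Z_1~,\qquad G^{ua}=-\varpi^a~,\qquad G^{ab}=g^{ab}~,\qquad G^{uu}=Z_1\cF+|\varpi|_g^2~.
\end{equation}
The density $e^{-2\Phi}\sqrt{-G}$ is $Z_2/g_s^2$ times the volume density of $\cM$. It follows that $\Box=\cL/Z_2$ on functions independent of $u$. Choose local harmonic coordinates $z^I$ on $\cM$. Then $v,x^i,z^I$ are annihilated by $\Box$, and so is $u$ by~\eqref{gauge}.

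For $\Box f=\Box f'=0$, the weighted Bochner formula states that
\begin{equation}
\tfrac12\Box(\nabla f\cdot\nabla f')=\nabla_\mu\nabla_\nu f\,\nabla^\mu\nabla^\nu f'+\big(R^{\mu\nu}+2\nabla^\mu\nabla^\nu\Phi\big)\partial_\mu f\,\partial_\nu f'~.
\end{equation}
Applied to the coordinates, it gives
\begin{equation}\label{bochner}
\cE^{\mu\nu}=\frac{\cL\,G^{\mu\nu}}{2Z_2}-T^\mu{}_{\alpha\beta}T^{\nu\alpha\beta}~,\qquad T^\mu{}_{\alpha\beta}=\Gamma^\mu_{\alpha\beta}-\tfrac12H^\mu{}_{\alpha\beta}~,
\end{equation}
where $\cL$ acts on the components as scalars.

To compute $T$, put $E_{\alpha\beta}=g_{\alpha\beta}-2e^-_\alpha e^+_\beta$. Then
\begin{equation}
T_{\mu\alpha\beta}=\tfrac12\big(\partial_\alpha E_{\mu\beta}+\partial_\beta E_{\alpha\mu}-\partial_\mu E_{\alpha\beta}\big)-\tfrac12(h+dv\wedge\Theta)_{\mu\alpha\beta}~.
\end{equation}
Since $E_{\alpha u}=0$, we have $T_{\mu\alpha u}=0$. Only transverse values of the last index therefore contribute to~\eqref{bochner}. Let $t_{abc}$ be the Christoffel symbol of $g$ minus $\frac12h_{abc}$, and define
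\begin{equation}
S_{ab}=\tfrac12(\dot g_{ab}+\Theta_{ab})~,\qquad \cD_c\varpi_b=\partial_c\varpi_b-t^a{}_{bc}\varpi_a~,\qquad N_{bc}=\cD_c\varpi_b+Z_1S_{bc}~.
\end{equation}
One reads off $T_{u\alpha c}=0$, $T_{a\alpha c}dx^\alpha=t_{abc}dx^b+S_{ac}dv$ and $T_{v\alpha c}dx^\alpha=-\partial_c(e^-/Z_1)-S_{bc}dx^b$. Raising the first index gives $T^v{}_{\alpha c}=0$ and
\begin{equation}\label{Tcomp}
\begin{aligned}
T^a{}_{\alpha c}dx^\alpha&=t^a{}_{bc}dx^b+S^a{}_c\,dv~,\\
T^u{}_{\alpha c}dx^\alpha&=-\partial_c\log Z_1\;e^-+N_{bc}dx^b+\big(\tfrac12\partial_c\cF-\varpi^aS_{ac}\big)dv~.
\end{aligned}
\end{equation}
Among these one-forms the only nonzero inner products are $dx^a\cdot dx^b=g^{ab}$ and $e^-\cdot dv=-Z_1$. We obtain $\cE^{vv}=\cE^{va}=0$, equation~\eqref{Euu1}, and
\begin{equation}
\cE^{uv}=-\frac{\cL Z_1}{2Z_2}~,\quad \cE^{ab}=\frac{\cL g^{ab}}{2Z_2}-t^a{}_{cd}t^{bcd}~,\quad \cE^{ua}=-\frac{\cL\varpi^a}{2Z_2}-S^{ac}\partial_cZ_1-t^{abc}N_{bc}~.
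\end{equation}
The $uv$ equation is~\eqref{eqZ}. The Bochner formula on the Ricci-flat space $\cM$ gives $\cE^{IJ}=0$ and $\cE^{uI}=-(\cL\eta)^I/2Z_2$, with $\cL$ now acting covariantly. So the $uI$ equation is~\eqref{eqeta}. Also $\cE^{iI}=0$.

Along $\bR^4$, equations~\eqref{quat}, \eqref{fueter} and~\eqref{layer0} give
\begin{equation}\label{tq}
t_{ijk}=\tfrac12\langle\bar e_ie_k,\bar e_jDZ_2\rangle~,\qquad e_jS_{jk}=-\tfrac12e_k\psi~,\qquad \cD_k\omega=\partial_k\omega-\frac{(DZ_2)\bar e_k\omega}{2Z_2}~.
\end{equation}
Hence $t_{ikl}t_{jkl}=|\nabla Z_2|^2\delta_{ij}$ and $\cE^{ij}=\rho_5\delta^{ij}/2Z_2^3$, as~\eqref{einstein} requires. With $N_k=e_jN_{jk}$, one has
\begin{equation}
2e_i\,t_{ijk}N_{jk}=e_k(\bar DZ_2)N_k=2\partial_kZ_2\,\partial_k\omega-(DZ_2)\bar D\omega-\frac{2|\nabla Z_2|^2}{Z_2}\omega+Z_1(DZ_2)\psi~.
\end{equation}
The first and third terms cancel against terms in $\cL(\omega/Z_2)$. Using $D\psi=-j_5$, the rest combine into
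\begin{equation}
-2Z_2\,\cE^{ui}e_i=D\chi+\nabla_z^2\omega+\frac{\rho_5\,\omega-Z_1Z_2\,j_5}{Z_2^2}~.
\end{equation}
Since $\perp_m^{ui}=Z_1\dot F_m^i-\omega_i/Z_2$, the last term matches the fivebrane source. The $ui$ equation is thus~\eqref{eqom}.

For the $uu$ component, \eqref{tq} implies
\begin{equation}
\begin{gathered}
\tfrac12\nabla_x^2\frac{|\omega|^2}{Z_2}=\frac{|\cD_k\omega|^2+\langle\omega,\cD_k\cD_k\omega\rangle}{Z_2}~,\qquad
\cD_k\cD_k\omega=Z_2D\frac{\bar D\omega}{Z_2}+\frac{\rho_5\,\omega}{2Z_2}~,\\
\bar e_k\cD_k\omega=\bar D\omega+\frac{(\bar DZ_2)\omega}{Z_2}~,
\end{gathered}
\end{equation}
where $\cD_k\cD_k$ is the composition of the operators in~\eqref{tq}. Insert these in~\eqref{Euu1} and eliminate $\bar D\omega$ in favor of $\chi$. The terms $\langle\omega,(DZ_1)\psi\rangle$ and $\langle\omega,(DZ_2)\psi\rangle$ cancel, leaving
\begin{equation}\label{Euu2}
\begin{aligned}
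Z_2\cE^{uu}={}&\tfrac12Z_1\cL\cF+Z_1\langle\chi,\psi\rangle+\tfrac12\cF\cL Z_1+\eta\cdot\cL\eta+\langle\omega,D\chi+\nabla_z^2\omega\rangle\\
&+\frac{\rho_5|\omega|^2}{2Z_2^2}-\frac{Z_1}{Z_2}\langle\omega,j_5\rangle~.
\end{aligned}
\end{equation}
By~\eqref{einstein} this must equal $\sum_n\rho_n\ell^u_n+\frac12\sum_m\tilde\rho_m|Z_1\dot F_m-\omega/Z_2|^2$. On using \eqref{eqZ}--\eqref{eqom}, the last five terms of~\eqref{Euu2} cancel against the source terms containing $\cF$, $\eta$ or $\omega$. The remainder is~\eqref{eqF}.

\subsection{Three-form and dilaton equations}

Let $f_{ab}=\partial_a\varpi_b-\partial_b\varpi_a$. Then
\begin{equation}\label{Hexp}
H=-d\log Z_1\wedge e^+\wedge e^-+e^+\wedge(Z_1\Theta-f)+h~.
\end{equation}
We have $h=-\iota_{\nabla Z_2}\vol$ and $d_x\Theta=\iota_{j_5-\nabla\dot Z_2}\vol$. So $dH=d_xh+dv\wedge(\dot h-d_x\Theta)$ agrees with~\eqref{bianchi}.

The independent contravariant components are
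\begin{equation}\label{Hup}
H^{auv}=-\partial^aZ_1~,\qquad H^{uab}=f^{ab}-Z_1\Theta^{ab}-h^{abc}\varpi_c~,\qquad H^{abc}=h^{abc}~.
\end{equation}
Call the left side of~\eqref{maxwell} $\mathcal B^{\nu\rho}$. Then $\mathcal B^{ab}=\mathcal B^{va}=0$, $\mathcal B^{uv}=-\cL Z_1$, and
\begin{equation}
\begin{aligned}
\mathcal B^{uj}&=\partial_j\big(\dot Z_1+\nabla_z\!\cdot\eta\big)-\partial_i\frac{[(1+*_4)d_x\omega-Z_1\Theta]_{ij}}{Z_2}-\nabla_z^2\omega_j~,\\
\mathcal B^{uJ}&=\partial^J\big[\partial_v(Z_1Z_2)+\nabla_x\!\cdot\omega+Z_2\nabla_z\!\cdot\eta\big]-(\cL\eta)^J~.
\end{aligned}
\end{equation}
The gauge condition says that $\re\chi=-\dot Z_1-\nabla_z\!\cdot\eta$. By~\eqref{fueter}, the first line is therefore $-\langle e_j,D\chi+\nabla_z^2\omega\rangle$. Thus~\eqref{maxwell} follows from~\eqref{system}.

Finally, $\frac16H^2=|\nabla Z_2|^2/Z_2^3-|\partial\log Z_1|_g^2$, while $2\Box\Phi=Z_2^{-1}\cL\log(Z_2/Z_1)$. Their sum is the right side of~\eqref{dilaton}.

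\subsection{Brane equations and supersymmetry}\label{app:susy}

Parametrize a string by $v=\sigma^+$, $x^a=W_n^a(\sigma^+)$ and $u=\sigma^-+\int\ell_n^u\,d\sigma^+$. Its tangents $\ell_n$ and $K$ are null, so the Virasoro constraints hold. Its equation of motion $\partial_+\partial_-x^\mu+T^\mu{}_{\alpha\beta}\ell_n^\alpha K^\beta=0$ holds because $T^\mu{}_{\alpha u}=0$.

A fivebrane at $x=F+\delta F(u,v,z)$ has conormals $n^i=d(x^i-F^i-\delta F^i)$. Its tension term is proportional to $Z_2[\det G^{-1}(n^i,n^j)]^{1/2}$. To first order in $\delta F$, this equals $1/Z_2(F+\delta F)$ plus a total $u$ derivative. The force from the dual potential involves $Z_2H^{\mu\nu\rho}n^i_\mu n^j_\nu n^k_\rho$ at $\delta F=0$, which equals $Z_2h^{ijk}$ by~\eqref{Hup}. Both forces are therefore those between static parallel fivebranes, and they cancel.

We look for a Killing spinor $\epsilon$ in one of the two type II sectors, with the other set to zero. The conditions are
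\begin{equation}
\big(\nabla_\mu+\tfrac18H_{\mu\nu\rho}\Gamma^{\nu\rho}\big)\epsilon=0~,\qquad \big(\slashed\partial\Phi+\tfrac1{12}H_{\mu\nu\rho}\Gamma^{\mu\nu\rho}\big)\epsilon=0~.
\end{equation}
Impose $\Gamma^+\epsilon=0$ and $\Gamma^{1234}\epsilon=\epsilon$. These leave four real components, of definite chirality on $\cM$. We orient K3 so that this chirality is covariantly constant.

The connection in the first equation acts on vectors as $\partial_\alpha w^\mu+T^\mu{}_{\alpha\beta}w^\beta$, and $K$ is parallel. Null rotations annihilate $\epsilon$, so only the induced connection on $K^\perp/K$ matters. Along $\cM$ it is the Levi-Civita connection. Along $\bR^4$, by~\eqref{Tcomp} and~\eqref{tq}, it is
\begin{equation}
dw+\frac1{2Z_2}\,w\,\big(\bar DZ_2\,dx-\psi\,dv\big)~.
\end{equation}
The real part of the bracket is $dZ_2$, which is removed by passing to the orthonormal frame. The imaginary part acts by right multiplication. By~\eqref{quat} this is a self-dual rotation, and it annihilates spinors with $\Gamma^{1234}\epsilon=\epsilon$. So $\epsilon$ may be taken constant.

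In the second equation, $\Gamma^{+-}\epsilon=-\epsilon$ makes the first term of~\eqref{Hexp} cancel the $Z_1$ part of $\slashed\partial\Phi$. The second term annihilates $\epsilon$. The term $h$ combines with the $Z_2$ part of $\slashed\partial\Phi$ into a multiple of $\slashed\partial Z_2(1-\Gamma^{1234})\epsilon=0$.

\section{Thin sources}\label{app:thin}

\paragraph{Decay for thick sources.}
Let $c_1,c_5>0$. The modes with zero eigenvalue on $\cM$ are averages of the explicit expressions of section~\ref{sec:avg}. For these, $Z_1-c_1$, $\varpi$ and $\cF$ tend to zero at infinity. On the other modes $-\cL\ge-\nabla_x^2+c_5\lambda_{\min}$, where $\lambda_{\min}$ is the smallest positive eigenvalue. Moreover $\cL$ is uniformly elliptic with smooth bounded coefficients. Its inverse therefore maps test functions into every Sobolev space, and depends smoothly on $q$. So these parts of $Z_1,\eta,P_1$ and their derivatives tend to zero at infinity. The same then holds for $\omega$ and $\cF$, because $\nabla_z^2\cK=U-Z_1$, while $DD_qU$ and $\nabla_q^2U$ have compact support. Hence $\cQ\to0$.

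\paragraph{Smoothness for thin sources.}
For thin fivebranes we invert $\cL$ on the modes with positive eigenvalue by means of the quadratic form
\begin{equation}
\int\big(|\nabla_xf|^2+Z_2|\nabla_zf|^2\big)~.
\end{equation}
Mode by mode, Hardy's inequality $\int f^2/|\sa_m|^2\le\int|\nabla_xf|^2$ shows that the poles of $Z_2$ are bounded by the gradient term. This defines $G_\lambda$.

To vary the $F_m$, pull the form back by diffeomorphisms of $\bR^4$ that translate a neighborhood of each fivebrane and are the identity outside small balls. The poles are then fixed, and we have a smooth family of bounded coercive forms on a fixed Hilbert space. The inverse is therefore smooth in the $F_m$. Elliptic regularity in both arguments shows that its kernel is jointly smooth in all variables, off the diagonal and away from the fivebranes.

It follows that $Z_1,\eta,P_1$ are smooth in $(x,z,q,v)$ outside the branes. So are $\omega$ and $\cF$. Indeed, by~\eqref{Keqs} and~\eqref{qder}, applying $\nabla_x^2+\nabla_z^2$ to $DD_q\cK$ or to $\nabla_q^2\cK$ gives a smooth function there. The verification of~\eqref{system} in section~\ref{sec:solns} and the computation of Appendix~\ref{app:eom} are local, so they apply outside the branes.

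\paragraph{The limit.}
Shrink the fivebranes first. As $1/|x|^2$ is superharmonic, the thick $Z_2$ increases to the thin one, and equals it outside the bumps. The thick $G_\lambda$ then decreases to the kernel just defined, by monotone convergence of forms~\cite{Kato}. If desired, next send $c_5\to0$, under which $G_\lambda$ increases to its limit, and then $c_1\to0$. Finally shrink the strings, using the continuity of $G_\lambda(x,X)$ in $X$ away from the fivebranes.

At every stage $0\le G_\lambda\le G_0$, uniformly in $\lambda$. The eigenmodes on $\cM$ grow at most polynomially in $\lambda$, while the mode coefficients of a test function decay faster than any power. By dominated convergence, $Z_1,\eta,P_1$ and $\cK$ converge as distributions in $(x,z,q)$, and so do their derivatives.

At each $q$, the fields are those of the displaced configuration~\eqref{line} with the same velocities, and so $\Sigma\ge0$ for thick sources. Evaluated on any smooth vector field outside the branes, the limit of $\Sigma$ is thus a non-negative distribution. It is smooth there, and so is non-negative pointwise, in particular at $q=0$. In the same way $Z_1\ge0$, and the strong maximum principle gives $Z_1>0$. This proves~\eqref{time} for thin sources.

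\section{Solution summary}\label{app:sum}

The metric, three-form and dilaton are given by~\eqref{ansatz}, with $h$ and $\Theta$ as in~\eqref{layer0}, and
\begin{equation}
\begin{aligned}
Z_2&=c_5+\sum_m\frac{\alpha'}{|x-F_m|^2}~,\qquad Z_1=c_1+4\pi^2\mu^2\sum_{n,p}G_{\lambda_p}(x,X_n)\Upsilon_p(z)\Upsilon_p(Y_n)~,\\
\omega&=-DD_q\cK\big|_{q=0}~,\qquad \cF=-\nabla_q^2\cK\big|_{q=0}-P_1-P_5~.
\end{aligned}
\end{equation}
Here $G_\lambda$ is defined in~\eqref{green}, $\eta$ in~\eqref{layer1}, $P_1$ in~\eqref{P1}, the displacement $q$ in~\eqref{line}, and $\cK$ in~\eqref{prepot}. On $\bT^4$ the R-R field is~\eqref{RR} and $P_5$ is~\eqref{P5}. On K3 we set both to zero. For all profiles and all $c_1,c_5\ge0$, the fields are smooth outside the branes, solve the type II equations there, preserve four supercharges, and satisfy $G^{tt}\le-Z_1<0$.

\end{document}
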